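\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}\newfloat{algorithm}{tbp}{loa}\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}\newtheorem{example}{Example}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}\newcommand{\R}{\mathbb{R}}\newcommand{\Br}{\mathrm{B}}
\newcommand{\Lm}{\hat{L}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\textsf{RR}}\newcommand{\SGD}{\textsf{SGD}}\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random Reshuffling with Mini-Batches:\\ Diverges Where Stochastic Gradient Descent Converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
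\maketitle

\begin{abstract}
Stochastic Gradient Descent (\SGD) is usually analyzed with independent samples and usually run with Random Reshuffling (\RR), which visits every sample once per epoch. A recent theorem shows that this substitution is safe in smooth convex optimization: with batch size one, \RR{} dominates \SGD{} at every stepsize below $2/\Lm$, where $\Lm$ is the smoothness constant of the components.

Training, however, uses mini-batches, and one of their main benefits is a larger stepsize. With batch size $b$, \SGD{} converges for stepsizes of order $1/(L+\Lm/b)$, where $L\le\Lm$ is the smoothness constant of the average. No such guarantee is known for \RR.

We prove that none exists. Fix any batch size and any constant stepsize above $2/\Lm$. Once an epoch contains enough batches, there is a smooth, strongly convex, interpolating finite sum of polynomial dimension on which \RR{} diverges. So does every other rule for permuting the data, including adaptive ones, whereas \SGD{} converges linearly on the same instance if the stepsize is in its usual range. Together with a new upper bound, this determines the stable stepsizes of mini-batch \RR{} up to a logarithmic factor. It also shows that optimally tuned \RR{} can be $\tilde\Omega(\sqrt n)$ times slower than \SGD{} on $n$ samples. The failure occurs at the end of an epoch. We determine how many batches must be skipped to avoid it, and obtain a shuffling method that dominates \SGD{} for every batch size.
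\end{abstract}

\section{Introduction}

Many learning problems ask for the minimum of a finite sum $f=\frac1n\sum_{i=1}^nf_i$. The textbook method is Stochastic Gradient Descent (\SGD) \citep{RM}, which draws fresh random indices at each step. Most software uses Random Reshuffling (\RR) instead. It permutes the data, cuts the permutation into batches, takes one gradient step per batch, and repeats.

For a long time, guarantees for \RR{} on convex $\Lm$-smooth components required a stepsize $\eta\lesssim1/(n\Lm)$ \citep{MKR,Nguyen}. \citet{Liu} removed this restriction. For batch size one and $\eta\le1/\Lm$, his bound after $K$ epochs is
\[
\frac{D^2}{\eta nK}+\min\{1,\eta n\bar L\}\,\eta\sigma_\star^2 ,
\]
where $D$ is the initial distance to a minimizer, $\sigma_\star^2$ is the gradient variance there, and $\bar L$ is the mean of the components' smoothness constants. The result extends to all $\eta<2/\Lm$ and is never worse than the bound for \SGD. It suggests that shuffling can replace independent sampling at no cost.

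This conclusion does not yet cover the algorithm used in practice, whose batch size $b$ is larger than one. Averaging a batch reduces the noise, and it also reduces the curvature that a step sees. The smoothness constant $L$ of $f$ can be far below $\Lm$, and mini-batch \SGD{} converges for
\[
\eta\lesssim\frac{1}{L+\Lm/b}
\]
\citep{Jain,Ma,Gower}. The stepsize can thus grow in proportion to $b$ until $b\approx\Lm/L$. This is the theoretical basis of the linear scaling rule \citep{Goyal}. It is also why a larger batch lowers the number of sequential steps when the noise is small.

The analysis of \citet{Liu} needs each step to be nonexpansive. Applied to batches, it therefore stops at the stability limit of the \emph{worst} batch. Within the range of linear scaling, this limit can be $b$ times smaller than that of \SGD. We are led to ask:
\begin{center}\itshape
In smooth convex optimization, does \RR{} still dominate \SGD{} when both use mini-batches?
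\end{center}

\subsection{Our Contributions}

The answer is no. Write $m=n/b$ for the number of batches.
\begin{itemize}
\item We show that shuffling can \emph{diverge} at stepsizes for which \SGD{} converges linearly (Theorem~\ref{thm:lb}). This can happen whenever $\eta>2/\Lm$ and $m$ is large enough. The instance is smooth and strongly convex, its components share a minimizer, and its dimension is polynomial in $n$. Divergence holds for every sequence of permutations, so no data-ordering rule avoids it.
\item We prove a nearly matching upper bound (Theorem~\ref{thm:ub}). Up to a factor $\log n$, the largest safe stepsize of mini-batch \RR{} is of order $1/\min\{\Lm,mL\}$. Under interpolation, its optimal rate with a constant stepsize is $\min\{\Lm,mL\}D^2/T$ after $T$ steps, against $(L+\Lm/b)D^2/T$ for \SGD{} (Corollary~\ref{cor:rate}). The ratio can reach $\sqrt n$.
\item Both results cover the method that reshuffles after only $s$ of the $m$ batches, which is \SGD{} for $s=1$ and \RR{} for $s=m$. We find its stability threshold for every $s$, again up to $\log n$ (Corollary~\ref{cor:threshold}). Reshuffling halfway restores linear scaling. This gives a shuffling method that dominates \SGD{} for every batch size (Corollary~\ref{cor:fix}).
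\end{itemize}

\subsection{Related Work}

The advantage of \RR{} after many epochs was first proved by \citet{GOP}. The closest work to ours is that of \citet{Liu}; the last iterate at large stepsizes is studied by \citet{CZ}. Mini-batch shuffling is analyzed by \citet{YRS} and \citet{Cai}, with stepsizes that shrink with the number of batches. For quadratics, \citet{Peng} and \citet{XLiu} compare the expected epoch operators of \RR{} and \SGD{} at stepsizes that shrink with $n$. \citet{DeSa} gives an instance on which \RR{} converges more slowly than \SGD. To our knowledge, no earlier result shows shuffling diverging on smooth convex components at a stepsize covered by the standard theory of \SGD.

Our upper bound builds on the coupling that exchanges two entries of a permutation \citep{Nagaraj,Sherman}, on its combination with co-coercivity by \citet{Liu}, and on the virtual sequence of \citet{MKR}. The new step is to replace pathwise nonexpansiveness by a mean-square version over the unused samples.

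Our lower bound lets the iterate record the samples it has seen in nearly orthogonal directions. This idea comes from generalization lower bounds in nonsmooth convex optimization \citep{Feldman,Amir,Koren,Schliserman}. Those constructions use nonsmoothness to turn a small record into a large effect. Ours is smooth, and the amplification comes from batches that overshoot.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$. The Euclidean norm is $\|\cdot\|$, the $j$-th coordinate of $z$ is $z[j]$, and $\log$ is the natural logarithm. The symbols $\lesssim$ and $\asymp$ hide absolute constants. For $S\subseteq[n]$, put $f_S=\frac1{|S|}\sum_{i\in S}f_i$, with Bregman divergence
\[
\Br_S(x,y)=f_S(x)-f_S(y)-\ip{\nabla f_S(y)}{x-y}.
\]
We abbreviate $\Br_{\{i\}}$ to $\Br_i$ and $\Br_{[n]}$ to $\Br$.

\paragraph{Objective.}
We minimize $f=f_{[n]}$ over $\R^d$. Throughout, $n=mb\ge2$ with integers $m,b\ge1$.

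\paragraph{Assumptions.}
We use the standard hypotheses of the mini-batch theory of \SGD.
\begin{assumption}[Minimizer]\label{a:min}
$f$ attains its minimum $f_\star$ at some point $x_\star$.
\end{assumption}
\begin{assumption}[Convexity]
Every $f_i$ is convex.
\end{assumption}
\begin{assumption}[Smoothness]\label{a:smooth}
Every $\nabla f_i$ is $\Lm$-Lipschitz and $\nabla f$ is $L$-Lipschitz, where $L\le\Lm\le nL$.
\end{assumption}
The bound $\Lm\le nL$ loses nothing, since $0\le\Br_i\le n\Br$. Let $\sigma_\star^2=\frac1n\sum_i\|\nabla f_i(x_\star)\|^2$. The case $\sigma_\star=0$ is called interpolation. We need two classical facts.

\begin{lem}[{\citealp[Theorem 2.1.5]{Nesterov}}]\label{lem:coco}
Let $h$ be convex and differentiable, with Bregman divergence $\Br_h$. The following are equivalent: $h$ is $M$-smooth; $\Br_h(x,y)\le\frac M2\|x-y\|^2$ for all $x,y$; $\|\nabla h(x)-\nabla h(y)\|^2\le2M\Br_h(x,y)$ for all $x,y$.
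\end{lem}

\begin{lem}[\citealp{BCL}]\label{lem:bcl}
Let $q\ge2$, $q'=q/(q-1)$ and $\psi=\frac12\|\cdot\|_{q'}^2$. Then, for all $\xi,\xi'$,
\[
\ip{\nabla\psi(\xi)-\nabla\psi(\xi')}{\xi-\xi'}\ge\tfrac1{q-1}\|\xi-\xi'\|_{q'}^2 .
\]
\end{lem}
Direct differentiation also gives $\|\nabla\psi(\xi)\|_q=\|\xi\|_{q'}$ and $\ip{\nabla\psi(\xi)}{\xi}=\|\xi\|_{q'}^2$.

\section{Mini-Batch Shuffling Stochastic Gradient Descent}

\begin{algorithm}[H]
\caption{Mini-batch shuffling with $s$ steps per epoch}\label{alg}
\textbf{Input:} initial point $x_1^1$, stepsize $\eta>0$, batch size $b$, epoch length $s\in[m]$, number of epochs $K$

\textbf{for} $k=1,\dots,K$ \textbf{do}

\quad Choose a permutation of $[n]$ and cut it into consecutive batches $S_k^1,\dots,S_k^m$ of size $b$

\quad \textbf{for} $t=1,\dots,s$ \textbf{do} \ $x_k^{t+1}=x_k^t-\eta\nabla f_{S_k^t}(x_k^t)$

\quad $x_{k+1}^1=x_k^{s+1}$

\textbf{Output:} $\bar x_K=\frac1{sK}\sum_{k=1}^K\sum_{t=1}^sx_k^t$
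\end{algorithm}

\begin{example}[\RR]
Take $s=m$ and independent uniform permutations.
\end{example}
\begin{example}[\SGD]
Take $s=1$ and independent uniform permutations. Each step then uses a fresh uniform subset of size $b$.
\end{example}
\begin{example}[Other orders]
Single shuffling, cyclic order and adaptive rules such as gradient balancing \citep{GraB} take $s=m$ and choose the permutations differently.
\end{example}

The results are stated in terms of
\[
\cL_s=\frac{\Lm}{b}+\min\Big\{\Lm,\ \frac{m}{m-s+1}L\Big\}.
\]
Note that $\cL_1=L+\Lm/b$, whereas $\min\{\Lm,mL\}\le\cL_m\le2\min\{\Lm,mL\}$.

\subsection{New Rate for Mini-Batch Shuffling}

\begin{thm}\label{thm:ub}
Let Assumptions~\ref{a:min}--\ref{a:smooth} hold, let the permutations be independent and uniform, and let $\eta\le1/(8\cL_s)$. Then
\[
\E[f(\bar x_K)-f_\star]\le\frac{3\|x_1^1-x_\star\|^2}{\eta sK}+\frac{19\,\eta\sigma_\star^2}{b}.
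\]
If $s=m$, the last term can be multiplied by $\min\{1,\eta mL\}$.
\end{thm}

The proof is in Section~\ref{sec:ub}. For $s=1$, this is the usual guarantee of mini-batch \SGD. For $b=1$ and $s=m$, it recovers the constant-stepsize rate of \citet{Liu} on a stepsize range that is smaller by a constant factor, with $\bar L$ improved to $L$. As $s$ approaches $m$, the allowed stepsize falls to the reciprocal of the largest possible smoothness constant of a batch. The next theorem shows that this loss is real.

\subsection{New Lower Bound for Every Data Order}

\begin{thm}\label{thm:lb}
Let $s\in[m]$, $\alpha\in(0,1]$, $D>0$, and
\begin{equation}\label{eq:range}
\max\Big\{\frac{2+\alpha}{\Lm},\ \frac{10^4\,(m-s+\alpha^{-1}\log n)}{mL}\Big\}\le\eta\le\frac2L .
\end{equation}
There are $d\le n^{200}$, strongly convex functions $f_1,\dots,f_n$ on $\R^d$ that satisfy Assumptions~\ref{a:min}--\ref{a:smooth} and are all minimized at $x_\star=0$, and an initial point with $\|x_1^1\|=D$, such that the following hold.
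\begin{enumerate}
\item For \emph{every} sequence of permutations and every $K\ge1$, Algorithm~\ref{alg} satisfies
\[
\|x_{K+1}^1-x_\star\|\ge\Big(1+\frac1{2n^2}\Big)^KD\qquad\text{and}\qquad f(\bar x_K)-f_\star\ge LD^2 .
\]
\item If also $\eta<2/(L+\Lm/b)$, then \SGD{} with the same stepsize and batch size converges to $x_\star$ linearly in mean square.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:lb}. The upper limit in \eqref{eq:range} is harmless, because even gradient descent can diverge beyond it.

To read the theorem, take $s=m$, fix $b$, $L$ and $\Lm$, and let $n$ grow. The lower limit in \eqref{eq:range} then reduces to $\eta>2/\Lm$. Below $2/\Lm$ no such example exists, since every step is nonexpansive and fixes the common minimizer. So the limiting stability threshold of shuffling is exactly $2/\Lm$, \emph{for every batch size}. The two parts of the theorem apply simultaneously already for $b=2$, provided that $\Lm>2L$.

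\begin{rem}
As in the lower bounds of \citet{Liu}, the instance depends on the stepsize. It does not depend on the permutations or on $K$. We have not optimized the constant $10^4$ or the exponent $200$.
\end{rem}

\subsection{Worst-Case Characterization}

Theorem~\ref{thm:ub} gives convergence for $\eta\le1/(8\cL_s)$. This range cannot be enlarged by more than a logarithmic factor, for any $s$.

\begin{cor}\label{cor:threshold}
Let $s\in[m]$ and $\eta\ge3\cdot10^4\log n/\cL_s$. There are an instance satisfying Assumptions~\ref{a:min}--\ref{a:smooth} with $\sigma_\star=0$ and an initial point such that the iterates of Algorithm~\ref{alg} are unbounded for every sequence of permutations.
\end{cor}

Next, let $\mathsf{Err}_{\mathsf{Alg}}(\eta,T)$ be the supremum of $\E[f(\bar x)-f_\star]$ for the average iterate $\bar x$ of $T$ steps of $\mathsf{Alg}$. The supremum is over all dimensions and all instances satisfying Assumptions~\ref{a:min}--\ref{a:smooth} with $\sigma_\star=0$ and $\|x_1^1-x_\star\|\le D$.

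\begin{cor}\label{cor:rate}
For every $K\ge1$ and $T=mK$,
\[
\min\Big\{\Lm,\frac{mL}{\log n}\Big\}\frac{D^2}{T}\ \lesssim\ \inf_{0<\eta\le2/L}\mathsf{Err}_{\RR}(\eta,T)\ \lesssim\ \min\{\Lm,mL\}\frac{D^2}{T},
\]
whereas $\inf_{0<\eta\le2/L}\mathsf{Err}_{\SGD}(\eta,T)\lesssim(L+\Lm/b)D^2/T$. The lower bound holds for every rule for choosing the permutations.
\end{cor}

Up to the logarithm, optimally tuned \RR{} is therefore slower than \SGD{} by at least the factor
\[
\frac{\min\{\Lm,mL\}}{L+\Lm/b}\asymp\min\Big\{b,\ \frac nb,\ \frac{\Lm}L,\ \frac{nL}{\Lm}\Big\}.
\]
This factor is constant for $b=1$, in agreement with \citet{Liu}, and for $b=n$, where both methods are gradient descent. It is $\sqrt n$ when $b=\Lm/L=\sqrt n$.

\subsection{Application: Restoring Dominance}

Theorem~\ref{thm:lb} shows that dropping the last few batches does not help. To use a stepsize $\eta\ge3/\Lm$ with $\eta Lm\gg\log n$, one must skip on the order of $\eta Lm$ batches per epoch. Skipping half of them is always enough. No computation is wasted by doing so, since skipped samples simply return to the next permutation.

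\begin{cor}\label{cor:fix}
Let Assumptions~\ref{a:min}--\ref{a:smooth} hold and let $\eta\le\frac1{16(L+\Lm/b)}$. Run Algorithm~\ref{alg} with independent uniform permutations, taking $s=m$ if $\eta\le\frac1{16mL}$ and $s=\lceil m/2\rceil$ otherwise. After $T=sK$ steps,
\[
\E[f(\bar x_K)-f_\star]\lesssim\frac{\|x_1^1-x_\star\|^2}{\eta T}+\min\{1,\eta mL\}\frac{\eta\sigma_\star^2}{b}.
\]
\end{cor}

Up to constants, this method has the full stepsize range of \SGD{} and never has a worse bound. It also keeps the advantage of \RR{} at small stepsizes. The three corollaries are proved in Section~\ref{sec:cor}.

\section{Theoretical Analysis: Upper Bound}\label{sec:ub}

We condition on the start of an epoch and drop its index. Its iterates are $x_1,\dots,x_{s+1}$ and its batches are $S_1,\dots,S_m$. Let $R_t=[n]\setminus(S_1\cup\dots\cup S_{t-1})$ be the set of unused indices, so that $|R_t|=(m-t+1)b$. Given the earlier batches, $S_t$ is a uniform $b$-subset of $R_t$. Put
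\[
A_t=\E[\Br_{R_t}(x_t,x_\star)],\qquad\Delta=\|x_1-x_\star\|^2-\E\|x_{s+1}-x_\star\|^2 .
\]
The stepsize condition gives $\eta\cL_s\le1/8$, and in particular $\eta\Lm/b\le1/8$.

\subsection{Three Core Lemmas}

The first lemma says that a batch is well behaved on average if it is drawn from a large pool. This remains true when the pool is correlated with the iterate.

\begin{lem}\label{lem:pool}
Let $P\subseteq[n]$ with $|P|\ge(m-s+1)b$, and let $S$ be a uniform $b$-subset of $P$. For all $x,y$,
\begin{equation}\label{eq:pool}
\E\|\nabla f_S(x)-\nabla f_S(y)\|^2\le2\cL_s\Br_P(x,y).
\end{equation}
Consequently, for any $\eta>0$,
\begin{equation}\label{eq:nonexp}
\E\|x-\eta\nabla f_S(x)-y+\eta\nabla f_S(y)\|^2\le\|x-y\|^2-\eta(2-\eta\cL_s)\ip{\nabla f_P(x)-\nabla f_P(y)}{x-y}.
\end{equation}
\end{lem}
\begin{proof}
Convexity of the components gives $\Br_P\le\frac n{|P|}\Br$. By Lemma~\ref{lem:coco}, $f_P$ is smooth with constant $\min\{\Lm,\frac m{m-s+1}L\}$. Let $v_i=\nabla f_i(x)-\nabla f_i(y)$. Sampling without replacement has no more variance than sampling with replacement, so the left side of \eqref{eq:pool} is at most
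\[
\Big\|\frac1{|P|}\sum_{i\in P}v_i\Big\|^2+\frac1{b|P|}\sum_{i\in P}\|v_i\|^2 .
\]
Applying Lemma~\ref{lem:coco} to $f_P$ and to each $f_i$ proves \eqref{eq:pool}. Averaging \eqref{eq:pool} over the two orders of $x$ and $y$ bounds its left side by $\cL_s\ip{\nabla f_P(x)-\nabla f_P(y)}{x-y}$. Expanding the square gives \eqref{eq:nonexp}.
\end{proof}

Let $j_t$ be the first entry of batch $t$. For $u<t\le s$, let $x_t^{(u)}$ be the $t$-th iterate under the permutation in which $j_u$ and $j_t$ are exchanged.

\begin{lem}\label{lem:swap}
For any functions $\phi_1,\dots,\phi_n$ with average $\bar\phi$, and any $t\le s$,
\begin{equation}\label{eq:swap}
\E[\bar\phi(x_t)]=\E[\phi_{j_t}(x_t)]+\frac1m\sum_{u<t}\E\big[\phi_{j_t}(x_t^{(u)})-\phi_{j_t}(x_t)\big].
\end{equation}
Moreover, for $u<t\le s$,
\begin{equation}\label{eq:stab}
\E\|x_t^{(u)}-x_t\|^2\le\frac{8\eta^2}{b^2}\big(2\Lm A_u+\sigma_\star^2\big).
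\end{equation}
\end{lem}
\begin{proof}
Reordering a batch changes neither $x_t$ nor the law of the permutation. Hence $\E[\bar\phi(x_t)]=\frac1m\sum_{u=1}^m\E[\phi_{j_u}(x_t)]$. Each term with $u\ge t$ equals $\E[\phi_{j_t}(x_t)]$. For $u<t$, the exchange preserves the law of the permutation and maps $(j_u,x_t)$ to $(j_t,x_t^{(u)})$. This proves \eqref{eq:swap}.

The two runs agree until step $u$, after which they differ by $\frac\eta b(\nabla f_{j_u}(x_u)-\nabla f_{j_t}(x_u))$. Given the first $u-1$ batches, each $j\in\{j_u,j_t\}$ is uniform on $R_u$. Lemma~\ref{lem:coco} therefore gives $\E\|\nabla f_j(x_u)\|^2\le4\Lm A_u+2\sigma_\star^2$. So the bound in \eqref{eq:stab} holds right after step $u$.

For $u<v<t$, both runs use the batch $S_v$. Given $j_t$ and all entries of the first $v-1$ batches, both current iterates are determined, and $S_v$ is uniform in $R_v\setminus\{j_t\}$. This pool has at least $(m-s+2)b-1\ge(m-s+1)b$ elements. By \eqref{eq:nonexp}, the mean squared distance does not increase.
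\end{proof}

\begin{lem}\label{lem:transfer}
We have
\[
\sum_{t=1}^s\E[f(x_t)-f_\star]\le\frac94\sum_{t=1}^sA_t+s\min\{1,8\eta mL\}\frac{\eta\sigma_\star^2}b .
\]
\end{lem}
\begin{proof}
Take $\phi_i=\Br_i(\cdot,x_\star)$. Then $\bar\phi=f-f_\star$ and $\E[\phi_{j_t}(x_t)]=A_t$. Smoothness and $\|\nabla\phi_i\|^2\le2\Lm\phi_i$ give $\phi_i(x')-\phi_i(x)\le\phi_i(x)+\Lm\|x'-x\|^2$. By Lemma~\ref{lem:swap},
\[
\E[f(x_t)-f_\star]\le2A_t+\frac{16\eta^2\Lm^2}{b^2m}\sum_{u<t}A_u+\frac{8\eta^2\Lm\sigma_\star^2}{b^2}.
\]
Sum over $t\le s\le m$ and use $\eta\Lm/b\le\min\{1/8,\eta mL\}$.
\end{proof}

\subsection{Bound I: Every Epoch Length}

\begin{lem}\label{lem:I}
We have $\eta\sum_{t=1}^sA_t\le\Delta+8s\eta^2\sigma_\star^2/b$.
\end{lem}
\begin{proof}
Let $\phi_i(x)=\ip{\nabla f_i(x_\star)}{x-x_\star}$, so that $\bar\phi=0$. Then
\[
\E\ip{\nabla f_{S_t}(x_t)}{x_t-x_\star}=A_t+\E[\Br_{R_t}(x_\star,x_t)]+\E[\phi_{j_t}(x_t)].
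\]
Since $S_t$ is marginally uniform, \eqref{eq:pool} gives
\[
\E\|\nabla f_{S_t}(x_t)\|^2\le4\cL_s\E[\Br_{R_t}(x_\star,x_t)]+2\sigma_\star^2/b .
\]
By Lemma~\ref{lem:swap} and Young's inequality,
\[
-\E[\phi_{j_t}(x_t)]\le\frac1m\sum_{u<t}\Big(\frac{\eta\sigma_\star^2}{b}+\frac b{4\eta}\E\|x_t^{(u)}-x_t\|^2\Big)\le\frac{3\eta\sigma_\star^2}b+\frac1{2m}\sum_{u<t}A_u .
\]
Expand $\|x_{t+1}-x_\star\|^2$, insert these three relations, and use $4\eta\cL_s\le2$. This yields
\[
2\eta A_t\le\E\|x_t-x_\star\|^2-\E\|x_{t+1}-x_\star\|^2+\frac{8\eta^2\sigma_\star^2}b+\frac\eta m\sum_{u<t}A_u .
\]
Summing over $t\le s\le m$ proves the claim.
\end{proof}

\subsection{Bound II: Full Epochs}

\begin{lem}\label{lem:II}
If $s=m$, then $\eta\sum_{t=1}^mA_t\le\Delta+\eta^3m^2L\sigma_\star^2/(2b)$.
\end{lem}
\begin{proof}
Following \citet{MKR}, let $y_1=x_\star$ and $y_{t+1}=y_t-\eta\nabla f_{S_t}(x_\star)$, so that $y_{m+1}=x_\star$. The three-point identity gives
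\[
\ip{\nabla f_{R_t}(x_t)-\nabla f_{R_t}(x_\star)}{x_t-y_t}\ge\Br_{R_t}(x_t,x_\star)-\Br_{R_t}(y_t,x_\star).
\]
Together with \eqref{eq:pool} and $2\eta\cL_m\le1$, this implies
\[
\E\|x_{t+1}-y_{t+1}\|^2\le\E\|x_t-y_t\|^2-\eta A_t+2\eta\E[\Br_{R_t}(y_t,x_\star)].
\]
Now $\Br_{R_t}(y_t,x_\star)\le\frac{m}{m-t+1}\cdot\frac L2\|y_t-x_\star\|^2$. The variance formula for sampling without replacement gives
\[
\E\|y_t-x_\star\|^2=\eta^2\,\frac{(t-1)(m-t+1)}{n-1}\,\sigma_\star^2 .
\]
Sum over $t$ and use $(m-1)/(n-1)\le1/b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

Insert Lemma~\ref{lem:I} into Lemma~\ref{lem:transfer}, take total expectations, and sum over the epochs. The terms $\Delta$ telescope. Convexity of $f$ then gives
\[
\E[f(\bar x_K)-f_\star]\le\frac{9\|x_1^1-x_\star\|^2}{4\eta sK}+\frac{19\eta\sigma_\star^2}b .
\]
For $s=m$, using Lemma~\ref{lem:II} instead replaces the coefficient $19$ by $(\frac98+8)\eta mL$. Take the smaller of the two bounds. \qed

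\section{Theoretical Analysis: Lower Bound}\label{sec:lb}

Near the end of an epoch, all remaining batches come from a small set $R$ of unused indices. Suppose that every small set $R$ has its own direction $u_R$, along which exactly the components in $R$ are strongly curved. Then $f$ has little curvature, yet every remaining batch overshoots along $u_R$. A small displacement in that direction grows exponentially. An independent batch, in contrast, typically meets $R$ in only a small fraction of its indices.

There are too many sets $R$ to place enough mass on all of them in advance. The instance must find the right one during the epoch, and it must do so with smooth convex functions. We use three groups of variables, $x=(p,z,w)$:
\begin{itemize}
\item $z\in\R^n$ records how recently each index was used;
\item $w$ receives a small push along $u_R$, and is then amplified;
\item $p\in\R$ stores the resulting amplitude and sets the scale for the next epoch.
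\end{itemize}

\subsection{Construction}

\paragraph{Parameters.}
Put
\[
J=\lceil200\alpha^{-1}\log n\rceil,\qquad t_0=s-J,\qquad r=n-t_0b,\qquad a=2+\alpha/2 .
\]
Condition \eqref{eq:range} gives $m-s+\alpha^{-1}\log n\le10^{-4}\eta Lm$ and $\eta L\le2$. It follows that
\begin{equation}\label{eq:basic}
n\ge1000,\qquad\alpha\ge1/n,\qquad t_0\ge m/2,\qquad ar/n\le\eta L/2 .
\end{equation}
Define $\gamma$ by $(1-\gamma)^{t_0}=n^{-6}$. Then $3\log n/t_0\le\gamma\le6\log n/t_0$, and hence
\begin{equation}\label{eq:gamma}
20/n\le\gamma\le1/100,\qquad11\gamma\le\min\{\alpha,\eta L\}/2 .
\end{equation}
The remaining parameters are
\[
q=n^3,\qquad\nu=n^{-4},\qquad\delta=n^{-6},\qquad\tau=(1+\gamma/2)n^{-10},\qquad\kappa=n^{-16}.
\]
Let $\cR$ be the family of $r$-subsets of $[n]$, and let $\cR_i=\{R\in\cR:i\in R\}$. We view $\R^{\cR_i}$ as a coordinate subspace of $\R^{\cR}$. Since $|\cR|\le2^n$, every $\xi\in\R^{\cR}$ satisfies
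\begin{equation}\label{eq:norms}
\|\xi\|_1\le2\|\xi\|_{q'},\qquad\|\xi\|_q\le2\|\xi\|_\infty .
\end{equation}

\paragraph{The amplifier.}
With orthonormal directions we could take $h_i(w)=\frac12\sum_{R\ni i}\ip{u_R}w^2$. The next lemma imitates these functions in polynomial dimension.

\begin{lem}\label{lem:amp}
There are unit vectors $(u_R)_{R\in\cR}$ in dimension $4n^{185}$ and convex functions $h_i\ge0$ with $h_i(0)=0$ such that:
\begin{enumerate}
\item[(a)] $|\ip{u_R}{u_{R'}}|\le n^{-92}$ whenever $R\ne R'$;
\item[(b)] each $h_i$ is $1$-smooth, and $\sum_ih_i$ is $r$-smooth;
\item[(c)] $\big|\ip{u_R}{\nabla h_i(w)}-\one[i\in R]\ip{u_R}w\big|\le n^{-42}\|w\|$ for all $i$, $R$ and $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\iota=n^{-92}$ and $\omega=n^{-87}$. Take independent normalized random sign vectors. By Hoeffding's inequality and a union bound, (a) fails with probability at most $4^ne^{-2n}<1$. Fix vectors that satisfy (a), and write $U\xi=\sum_R\xi_Ru_R$. By \eqref{eq:norms},
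\begin{equation}\label{eq:U}
\|U\xi\|^2\le\|\xi\|^2+4\iota\|\xi\|_{q'}^2 .
\end{equation}
Define
\[
h_i(w)=\max_{\xi\in\R^{\cR_i}}\Big\{\ip{U\xi}w-\tfrac12\|\xi\|^2-\omega\psi(\xi)\Big\}.
\]
This function is convex and nonnegative, and it vanishes at $0$. The maximizer $\xi^i(w)$ is unique, and $\nabla h_i(w)=U\xi^i(w)$.

Let $v^i=\xi^i(w)-\xi^i(w')$. The optimality conditions, Lemma~\ref{lem:bcl} and $\omega/q\ge4\iota n$ give
\[
\|v^i\|^2+4\iota n\|v^i\|_{q'}^2\le\ip{Uv^i}{w-w'}.
\]
By \eqref{eq:U}, $\|Uv^i\|^2\le\ip{Uv^i}{w-w'}$, so $h_i$ is $1$-smooth. Now let $v=\sum_iv^i$. Each coordinate $R$ lies in the support of at most $r$ summands. Hence
\[
\|Uv\|^2\le r\sum_i\|v^i\|^2+4\iota n\sum_i\|v^i\|_{q'}^2\le r\ip{Uv}{w-w'},
\]
which completes (b).

For (c), write $\xi=\xi^i(w)$. Optimality means that $\ip{u_R}w=\xi_R+\omega\nabla_R\psi(\xi)$ for $R\in\cR_i$. Pairing this with $\xi$ gives $\omega\|\xi\|_{q'}^2\le\ip{\nabla h_i(w)}w\le\|w\|^2$. It also gives, for every $R$,
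\[
\big|\xi_R-\one[i\in R]\ip{u_R}w\big|\le\omega\|\xi\|_{q'} .
\]
Finally, $|\ip{u_R}{U\xi}-\xi_R|\le2\iota\|\xi\|_{q'}$. The total error is at most $(\omega+2\iota)\omega^{-1/2}\|w\|\le n^{-42}\|w\|$.
\end{proof}

\paragraph{The detector.}
For $R\in\cR$, define the linear form
\[
\ell_R(x)=\sum_{j\in R}(\tau p-z[j])-\kappa\ip{u_R}w .
\]
It is large when no index in $R$ has been used recently. Let $N_i(x)=\big(\sum_{R\in\cR_i}\ell_R(x)_+^q\big)^{1/q}$ and
\[
\Phi_i(x)=\frac\delta2N_i(x)^2=\delta\max_{\xi\in\R^{\cR_i},\ \xi\ge0}\Big\{\sum_R\xi_R\ell_R(x)-\psi(\xi)\Big\}.
\]
This function is convex, and $\nabla\Phi_i(x)=\sum_R\lambda_R^i(x)\nabla\ell_R$ with
\begin{equation}\label{eq:lambda}
\lambda_R^i(x)=\delta\,\one[i\in R]\,\frac{\ell_R(x)_+^{q-1}}{N_i(x)^{q-2}}\ \ge0,
\end{equation}
where $\lambda^i(x)=0$ if $N_i(x)=0$. Since $\|\lambda^i\|_{q'}=\delta N_i$, \eqref{eq:norms} gives
\begin{equation}\label{eq:l1}
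\|\lambda^i(x)\|_1\le4\delta\max_R\ell_R(x)_+ .
\end{equation}
Let $v$ be the difference between the maximizers at $x$ and $x'$. Using $\|\nabla\ell_R\|^2\le2n$, then \eqref{eq:norms}, then the optimality conditions and Lemma~\ref{lem:bcl}, we get
\[
\Big\|\sum_Rv_R\nabla\ell_R\Big\|^2\le8n\|v\|_{q'}^2\le8nq\Big\langle\sum_Rv_R\nabla\ell_R,\ x-x'\Big\rangle .
\]
Thus $\Phi_i$ is smooth with constant $8nq\delta\le\gamma$.

\paragraph{The components.}
Let $\mathcal C=\{(p,w):\|w\|\le p\}$. Define $f_i$ by
\begin{equation}\label{eq:fi}
\eta f_i(x)=a\,h_i(w)+\Phi_i(x)+\gamma\operatorname{dist}^2\big((p,w),\mathcal C\big)+\Big[\frac\nu2p^2-b\nu\,p\,z[i]+\frac\gamma2\|z\|^2+4\gamma\|w\|^2\Big].
\end{equation}

\begin{lem}\label{lem:class}
The functions \eqref{eq:fi} satisfy Assumptions~\ref{a:min}--\ref{a:smooth} in dimension at most $n^{200}$. Each is $\frac\nu{2\eta}$-strongly convex and has minimum value $0$ at the origin.
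\end{lem}
\begin{proof}
Since $b^2\nu\le n^{-2}$, the Hessian of the bracket lies between $\frac\nu2I$ and $8\gamma I$. The distance term is convex and $2\gamma$-smooth. All four terms are nonnegative and vanish at the origin, and the last three are together $11\gamma$-smooth. By Lemma~\ref{lem:amp}(b), \eqref{eq:basic} and \eqref{eq:gamma}, the smoothness constant of $\eta f_i$ is at most $a+11\gamma\le2+\alpha\le\eta\Lm$. That of $\eta f$ is at most $ar/n+11\gamma\le\eta L$.
\end{proof}

\subsection{Dynamics within One Epoch}

Fix an epoch and an arbitrary permutation. In this subsection we count from zero: the iterates are $x_t=(p_t,z_t,w_t)$ for $0\le t\le s$, and $S_t$ is the batch applied at $x_t$. Put
\[
g_t=(\|w_t\|-p_t)_+,\qquad\lambda_t=\frac1b\sum_{i\in S_t}\lambda^i(x_t).
\]
Where $p>0$, the distance term in \eqref{eq:fi} equals $\frac\gamma2(\|w\|-p)_+^2$. So, as long as $p_t>0$, one step reads
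\begin{align}
p_{t+1}&=(1-\nu)p_t+\nu\sum_{i\in S_t}z_t[i]+\gamma g_t-r\tau\|\lambda_t\|_1,\label{eq:p}\\
z_{t+1}[j]&=(1-\gamma)z_t[j]+\nu p_t\one[j\in S_t]+\sum_{R\ni j}\lambda_{t,R},\label{eq:z}\\
w_{t+1}&=(1-\theta_t)w_t-\frac ab\sum_{i\in S_t}\nabla h_i(w_t)+\kappa\sum_R\lambda_{t,R}u_R,\label{eq:w}
\end{align}
for some $\theta_t\in[8\gamma,9\gamma]$.

Write $\varepsilon=n^{-2}$. Call a point \emph{admissible} if $p>0$ and $0\le z[j]\le(1+\varepsilon)\nu p$ for all $j$. No condition is placed on $w$. The first lemma shows that $p$ can hardly decrease and that admissibility passes from one epoch to the next.

\begin{lem}\label{lem:inv}
Suppose that $x_0$ is admissible. Then:
\begin{enumerate}
\item[(a)] $z_t\ge0$ and $p_{t'}\ge(1-2n^{-3})p_t>0$ for $0\le t\le t'\le s$;
\item[(b)] $\|w_t\|\le np_{t+1}$ and $\|\lambda_t\|_1\le n^{-14}p_{t+1}$ for $0\le t<s$;
\item[(c)] $x_s$ is admissible.
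\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $p_t>0$ and $z_t\ge0$. Then $z_{t+1}\ge0$ by \eqref{eq:z}. By \eqref{eq:l1},
\begin{equation}\label{eq:lt}
\|\lambda_t\|_1\le4\delta\big(2n^{-9}p_t+\kappa\|w_t\|\big).
\end{equation}
Since $\|w_t\|\le p_t+g_t$ and $r\tau\le2n^{-9}$, we get $r\tau\|\lambda_t\|_1\le\nu p_t+\gamma g_t/2$. So \eqref{eq:p} gives
\[
p_{t+1}\ge(1-2\nu)p_t+\gamma g_t/2 .
\]
Induction and $s\le n$ prove (a). The same inequality gives $p_t\le2p_{t+1}$ and $\|w_t\|\le(2+2/\gamma)p_{t+1}\le np_{t+1}$. Substituting these into \eqref{eq:lt} completes (b).

Let $p_{\max}=\max_{t\le s}p_t\le p_s/(1-2n^{-3})$. Each index lies in at most one batch of the epoch, and $(1-\gamma)^s\le n^{-6}$. Hence \eqref{eq:z} and (b) give
\[
z_s[j]\le(2n^{-6}+1+n^{-9})\nu p_{\max}\le(1+\varepsilon)\nu p_s .\qedhere
\]
\end{proof}

The second lemma is the heart of the proof. If $p$ has not already grown by step $t_0$, then the record in $z$ is accurate, and the last $J$ batches make $p$ grow by a large factor.

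\begin{lem}\label{lem:burst}
Suppose that $x_0$ is admissible and that $p_t\le(1+\varepsilon)p_0$ for all $t\le t_0$. Then $p_t>n^4p_0$ for some $t\le s-1$.
\end{lem}
\begin{proof}
Suppose instead that $p_t\le n^4p_0$ for all $t\le s-1$. By Lemma~\ref{lem:inv}(b),
\begin{equation}\label{eq:wbound}
\|w_t\|\le n^5p_0\qquad\text{for }t\le s-2 .
\end{equation}
Let $R=[n]\setminus(S_0\cup\dots\cup S_{t_0-1})$. Then $R\in\cR$. The batch $S_t$ is disjoint from $R$ for $t<t_0$ and contained in $R$ for $t\ge t_0$.

\paragraph{Step 1: the detector identifies $R$ at time $t_0$.}
Put $\zeta=n^{-10}p_0=(1-\gamma)^{t_0}\nu p_0$. An index $j\in R$ has not been used in this epoch. So \eqref{eq:z} and Lemma~\ref{lem:inv}(b) give
\[
0\le z_{t_0}[j]\le(1+\varepsilon)\zeta+2n^{-13}p_0\le(1+2\varepsilon)\zeta .
\]
An index $j\notin R$ was used at some step $t\le t_0-1$. So
\[
z_{t_0}[j]\ge(1-\gamma)^{t_0-1}\nu(1-\varepsilon)p_0\ge(1+\gamma-2\varepsilon)\zeta .
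\]
Also, $\tau p_{t_0}$ is within $2\varepsilon\zeta$ of $(1+\gamma/2)\zeta$. Therefore
\[
\tau p_{t_0}-z_{t_0}[j]\in[\gamma\zeta/4,\ 2\zeta]\quad(j\in R),\qquad\tau p_{t_0}-z_{t_0}[j]\le-\gamma\zeta/4\quad(j\notin R).
\]
By \eqref{eq:wbound}, $\kappa\|w_{t_0}\|\le\zeta/n\le\gamma\zeta/20$. Thus $\gamma\zeta/5\le\ell_R(x_{t_0})\le3n\zeta$. Any other $R'\in\cR$ omits an index of $R$ and contains an index outside $R$. Hence
\[
\ell_{R'}(x_{t_0})\le\ell_R(x_{t_0})-\gamma\zeta/4\le(1-n^{-2})\,\ell_R(x_{t_0}).
\]
Since $q=n^3$, every $i\in R$ satisfies $N_i(x_{t_0})^q\le(1+2^ne^{-n})\ell_R(x_{t_0})^q\le2\ell_R(x_{t_0})^q$. By \eqref{eq:lambda} and $S_{t_0}\subseteq R$,
\begin{equation}\label{eq:seed}
\kappa\lambda_{t_0,R}\ge\tfrac12\kappa\delta\,\ell_R(x_{t_0})\ge2n^{-33}p_0 .
\end{equation}

\paragraph{Step 2: there is no other push along $u_R$.}
For $t<t_0$, we have $\lambda_{t,R}=0$ because $S_t\cap R=\emptyset$. For $t_0<t\le s-2$, the previous batch lies in $R$. So some $j\in R$ has $z_t[j]\ge\nu p_{t-1}\ge n^{-4}p_0/2$, and
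\[
\ell_R(x_t)\le\big(2n^{-5}-\tfrac12n^{-4}+n^{-11}\big)p_0<0 .
\]
Thus $\lambda_{t,R}=0$ for these $t$ as well.

\paragraph{Step 3: the push is amplified.}
Let $Y_t=\ip{u_R}{w_t}$. By \eqref{eq:w}, Lemma~\ref{lem:amp}(a) and (c), Lemma~\ref{lem:inv}(b) and \eqref{eq:wbound}, for $t\le s-2$,
\[
Y_{t+1}=\big(1-\theta_t-a\one[t\ge t_0]\big)Y_t+\kappa\lambda_{t,R}+\mathrm{err}_t,\qquad|\mathrm{err}_t|\le4n^{-37}p_0 .
\]
Before time $t_0$ this recursion is contracting, and $(1-8\gamma)^{t_0}\le n^{-48}$. So
\[
|Y_{t_0}|\le n^{-43}p_0+4n^{-36}p_0\le5n^{-36}p_0 .
\]
From time $t_0$ on, the multiplier has absolute value between $1+\alpha/2$ and $2$. By \eqref{eq:seed}, $Y_{t_0+1}\ge n^{-33}p_0$. Using Step 2 and $\alpha\ge1/n$, induction gives
\[
|Y_{t+1}|\ge(1+\alpha/2)|Y_t|-4n^{-37}p_0\ge(1+\alpha/4)|Y_t|\qquad\text{for }t_0<t\le s-2 .
\]
Since $\log(1+\alpha/4)\ge\alpha/5$, the choice of $J$ gives $(1+\alpha/4)^{J-3}\ge n^{39}$. Hence $|Y_{s-2}|\ge n^6p_0$, which contradicts \eqref{eq:wbound}.
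\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Use the functions \eqref{eq:fi}. Start at $p=p_{\rm in}$, $z=\nu p_{\rm in}(1,\dots,1)$ and $w=0$, where $p_{\rm in}>0$ is chosen so that $\|x_1^1\|=D$. Then $D^2\le2p_{\rm in}^2$, and the initial point is admissible. By Lemma~\ref{lem:inv}(c), every epoch starts at an admissible point.

\paragraph{Every epoch increases $p$.}
By Lemma~\ref{lem:burst}, each epoch contains an iterate with $p_t>(1+\varepsilon)p_0$. By Lemma~\ref{lem:inv}(a),
\begin{equation}\label{eq:growth}
p_s\ge(1-2n^{-3})(1+n^{-2})p_0\ge\Big(1+\frac1{2n^2}\Big)p_0 .
\end{equation}

\paragraph{The first epoch increases $p$ by a large factor.}
We claim that, in the first epoch, $w_t=0$ and $p_t\le(1+3tn^{-7})p_{\rm in}$ for all $t\le t_0$. We also claim that $\lambda_t=0$ for $t<t_0$.

Let $t<t_0$, and suppose that the first claim holds up to time $t$ and the second before time $t$. By \eqref{eq:z}, for every $j$,
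\[
3\nu p_{\rm in}\ge z_t[j]\ge(1-\gamma)^{t_0-1}\nu p_{\rm in}\ge(1+\gamma)n^{-10}p_{\rm in}>\tau p_t .
\]
So every $\ell_R(x_t)$ is negative, and $\lambda_t=0$. Now \eqref{eq:w} gives $w_{t+1}=0$, and \eqref{eq:p} gives $p_{t+1}\le p_t+3b\nu^2p_{\rm in}\le p_t+3n^{-7}p_{\rm in}$. This proves both claims.

Lemma~\ref{lem:burst} therefore applies to the first epoch. One of the $s$ iterates of this epoch that enter $\bar x_K$ has $p>n^4p_{\rm in}$. By Lemma~\ref{lem:inv}(a) and \eqref{eq:growth}, all iterates of later epochs have $p\ge n^4p_{\rm in}/2$.

\paragraph{Part 1.}
The first epoch ends with $p\ge n^4p_{\rm in}/2\ge2D$. Together with \eqref{eq:growth}, this gives the bound on $\|x_{K+1}^1\|$. All values of $p$ are positive, so the average of $p$ over each epoch is at least $n^3p_{\rm in}$. By strong convexity and $\eta\le2/L$,
\[
f(\bar x_K)-f_\star\ge\frac\nu{4\eta}\,n^6p_{\rm in}^2\ge\frac{n^2}{16}LD^2\ge LD^2 .
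\]

\paragraph{Part 2.}
Apply \eqref{eq:nonexp} with $s=1$, $P=[n]$ and $y=0$. By Lemma~\ref{lem:class}, each step of \SGD{} multiplies $\E\|x\|^2$ by at most $1-\frac\nu2(2-\eta\cL_1)<1$. \qed

\section{Theoretical Analysis: Characterization and Application}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\eta>2/L$, take $f_i(x)=\frac L2x^2$ and a nonzero initial point. If $\eta>2b/\Lm$, take $f_i(x)=\frac\Lm2x[i]^2$ on $\R^n$ and start at the all-ones vector. The average is smooth with constant $\Lm/n\le L$, and each use of index $i$ multiplies $|x[i]|$ by $\eta\Lm/b-1>1$. Some index is used infinitely often, so the iterates are unbounded.

In the remaining case, $\eta\Lm/b\le2$ and $\eta\cL_s\ge3\cdot10^4\log n$. Hence
\[
\eta\min\Big\{\Lm,\frac{mL}{m-s+1}\Big\}\ge1.5\cdot10^4\log n .
\]
This implies \eqref{eq:range} with $\alpha=1$, so Theorem~\ref{thm:lb} applies.
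\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bounds follow from Theorem~\ref{thm:ub} with $\eta=1/(8\cL_s)$, for $s=m$ and $s=1$ respectively.

For the lower bound, let $\eta_0=\max\{3/\Lm,\ 10^4\log n/(mL)\}$. If $\eta_0\le\eta\le2/L$, Theorem~\ref{thm:lb} gives an error of at least $LD^2$. If $\eta<\eta_0$, take $f_i(x)=\frac\beta2x^2$ with $\beta=\min\{L,1/(2\eta T)\}$ and start at $D$. All iterates are then at least $D/2$, so the error is at least $\beta D^2/8$. Both $L$ and $1/(\eta_0T)$ are $\gtrsim\min\{\Lm,mL/\log n\}/T$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
If $\eta\le1/(16mL)$, then $\cL_m\le2mL$ gives $\eta\le1/(8\cL_m)$, and we use the last statement of Theorem~\ref{thm:ub}. Otherwise $s=\lceil m/2\rceil$, so $\cL_s\le2L+\Lm/b$ and $\eta\le1/(8\cL_s)$. Theorem~\ref{thm:ub} applies again, and in this case $\min\{1,\eta mL\}\ge1/16$.
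\end{proof}

\section{Conclusion and Future Work}

The dominance of \RR{} over \SGD{} in smooth convex optimization does not survive mini-batching. The stepsize of \SGD{} is limited by a typical batch. Up to a logarithm, the stepsize of any scheme that finishes its epochs is limited by the worst batch, because the iterate can identify the samples that remain. Reshuffling before the pool becomes small removes the obstruction.

Several questions remain. Our bounds differ by a factor of up to $\log n$ when $\Lm\gtrsim mL/\log n$. The lower bound concerns constant stepsizes, and we have not treated schedules or momentum. Finally, the hard instance is nonquadratic and has a large, though polynomial, dimension. It would be useful to identify the broadest natural class of losses on which full-epoch \RR{} obeys the linear scaling rule.

\end{document}
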